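\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\fU}{\mathfrak U}
\newcommand{\bk}{\Bbbk}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}

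\title[From instantons to Ulrich bundles]{From instantons to Ulrich bundles on cubic fourfolds by a first-order argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Casnati, Faenzi and Galluzzi that produces Ulrich bundles on a smooth cubic fourfold from unobstructed instantons, including its consequences for moduli spaces and Hassett divisors. One exact sequence shows that a Petri map is surjective, and this provides a direction in which the unwanted cohomology disappears. We also prove that unobstructed instantons are smooth points of their moduli space, without the semiregularity theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bP^5$ be a smooth cubic fourfold over an algebraically closed field $\bk$, with hyperplane class $h$. A non-zero coherent sheaf $\cU$ on $X$ is \emph{Ulrich} when $H^*(\cU(-t))=0$ for $1\le t\le 4$, see \cite{ES}. Following \cite{AC}, a non-zero coherent sheaf $\cE$ is an \emph{instanton of charge $k$} when
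\begin{equation}\label{def}
\begin{gathered}
H^p(\cE(-p-1))=0\ \text{ for } p\le 2,\qquad H^p(\cE(-p))=0\ \text{ for } p\ge 2,\\
h^1(\cE(-1))=h^3(\cE(-4))=k.
\end{gathered}
\end{equation}
It is called \emph{unobstructed} when $\dim\Ext^2_X(\cE,\cE)=1$.

Faenzi and Kim \cite{FK} obtained Ulrich bundles of rank $6$ on $X$ by deforming a simple sheaf in the Kuznetsov category $\Ku(X)$. Casnati, Faenzi and Galluzzi \cite{CFG} applied this strategy to the universal extension of $\cO_X^{\oplus k}$ by $\cE(-1)$, an analogue of the acyclic extensions of \cite{Kuz}. Our purpose is to simplify the proof of their main theorem, \cite[Theorems 1.2 and 4.1]{CFG}.

To state it, write $\fU_X(r)$ for the moduli space of simple Ulrich bundles of rank $r$, and $\fU_X(r,a)$ for the locus where $c_2^2=a$. The words ``symplectic'' and ``Hassett divisor'' refer, as in \cite{CFG}, to holomorphic forms and Hodge classes. So the assertions involving them, including the table, are understood over $\bC$. Everything else is proved in any characteristic. We say that $X$ lies in $\cC_\delta$ when $H^{2,2}(X,\bZ)$ has a rank-two sublattice of discriminant $\delta$ containing $h^2$. As in the introduction of \cite{CFG}, the sublattice is not required to be saturated, see Remark \ref{saturation}.

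\begin{theorem}\label{main}
Let $X$ be a smooth cubic fourfold.
\begin{enumerate}[label=\textup{\roman*)}]
\item\label{one} If $\fU_X(r,a)$ is not empty, it is smooth and symplectic of dimension
\[ m=2+\frac{r^2(3r^2-2r+3)}4-a. \]
\item\label{two} Let $\cE$ be an unobstructed instanton sheaf of rank $s$ and charge $k$, and put $r=s+k$. Then $\cE\oplus\cO_X(1)^{\oplus k}$ deforms flatly to a bundle in $\fU_X(r)$, at which $m=2+r^2-c_2(\cE(-1))^2$.
\item\label{three} If $\fU_X(r,a)$ is not empty, and $r<6$ or $3\nmid r$, then $X$ lies in $\cC_\delta$ with
\[ \delta=3a-\frac{r^2(3r-1)^2}4. \]
For $r<6$ the triple $(r,\delta,m)$ appears in Table \ref{table}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccccccccc}
\toprule
$r\backslash\delta$ & 8&14&18&20&26&32&38&44&50&56\\
\midrule
2& &0& & & & & & & & \\
3& & &2& & & & & & & \\
4&10&8& &6&4&2&0& & & \\
5&16&14& &12&10&8&6&4&2&0\\
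\bottomrule
\end{tabular}
\medskip
\caption{The dimension $m$ in terms of $r$ and $\delta$.}\label{table}
\end{table}

The heart of the theorem is \ref{two}. If $\cG$ is the universal extension above, one must show that a general deformation of $\cG$ has no non-zero map to $\cO_X$. The proof in \cite[Proposition 4.9]{CFG}, the only one we know of, assumes that $\ell>0$ independent maps survive. It takes kernels to get a generically injective map to a moduli space of instantons of charge $\ell$. It then reaches a contradiction from a dimension estimate for that space and a computation of $\dim\Ext^1_X(\cE,\cE)$.

We observe instead that, by one exact sequence, unobstructedness makes the Petri map
\[ \Ext^1_X(\cG,\cG)\longrightarrow \Hom\big(\Hom_X(\cG,\cO_X),\Ext^1_X(\cG,\cO_X)\big) \]
surjective. Its target is a space of $k\times k$ matrices, and it suffices to deform $\cG$ in a direction whose matrix is invertible. No auxiliary instantons and no dimension counts are needed. This use of a Petri map is classical in Brill--Noether theory, see \cite[Chapter IV]{ACGH}.

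Both proofs need the smoothness of the moduli space at simple sheaves of $\Ku(X)$. Over $\bC$ this is \cite[Theorem 31.1]{BLMNPS}, which \cite{CFG} quotes. We include a short proof by tangent lifting. It applies directly to instantons too, and so recovers \cite[Theorem 1.1]{CFG}, which was proved there by comparing semiregularity maps.

\begin{theorem}\label{smooth-instanton}
An unobstructed instanton sheaf on $X$ is simple and defines a smooth point of the moduli space of simple sheaves.
\end{theorem}

The paper is organized as follows. In \S\ref{background} we treat the cohomology of instantons, duality in $\Ku(X)$ and smoothness. Parts \ref{one} and \ref{three} of Theorem \ref{main} are proved in \S\ref{numerics}, part \ref{two} in \S\ref{petri-section}, and Theorem \ref{smooth-instanton} in \S\ref{last}. No result of \cite{CFG} is used in these proofs.

\section{Background}\label{background}

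\subsection{Notation and conventions}
Let $i\colon X\to\bP^5$ be the inclusion. We have $h^4=3$, $\operatorname{Pic}(X)=\bZ h$, $\omega_X\simeq\cO_X(-3)$ and
\[ \td(X)=1+\tfrac32h+\tfrac54h^2+\tfrac34h^3+\tfrac13h^4. \]
A sheaf $\cG$ lies in $\Ku(X)$ when $H^*(\cG(-t))=0$ for $t=0,1,2$. We use the following standard facts.
\begin{itemize}
\item Ulrich sheaves on $X$ are locally free \cite[Proposition 2.1]{ES}.
\item Coherent sheaves on $X$ form an algebraic stack locally of finite type \cite[Th\'eor\`eme 4.6.2.1]{LMB}. Simple sheaves have a moduli algebraic space, with universal families \'etale locally \cite{AK}.
\item The deformations of a sheaf $\cF$ have a hull, with tangent space $\Ext^1_X(\cF,\cF)$. Obstructions lie in $\Ext^2_X(\cF,\cF)$, whose dimension bounds the number of equations of the hull, see \cite{Har}. The same holds for deformations on a fixed lift of $X$ to the Witt vectors.
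\item Over $\bC$, the lattice $H^{2,2}(X,\bZ)$ is positive definite. A saturated rank-two sublattice containing $h^2$ has discriminant at least $8$ and congruent to $0$ or $2$ modulo $6$ \cite[Theorem 1.0.1]{Has}.
\end{itemize}

\subsection{Instanton sheaves}
The next lemma is well known, compare \cite{AC}.

\begin{lemma}\label{cohomology}
Let $\cE$ be an instanton sheaf. For $-4\le t\le-1$, all groups $H^p(\cE(t))$ other than $H^1(\cE(-1))$ and $H^3(\cE(-4))$ vanish.
\end{lemma}

\begin{proof}
Tensor $\cE$ with the Koszul complex of the coordinates of $\bP^5$. This shows that $H^p(\cE(t))=0$ if $H^{p+j-1}(\cE(t-j))=0$ for all $j\ge1$, and also if $H^{p-j+1}(\cE(t+j))=0$ for all $j\ge1$. Starting from \eqref{def}, induction on $p+t$, upwards and downwards, gives $H^p(\cE(t))=0$ for $p\ge2$, $p+t\ge0$ and for $p\le2$, $p+t\le-1$. These ranges cover the claim.
\end{proof}

\subsection{Reminder on the linkage class}
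This subsection is due to Kuznetsov and Markushevich \cite[\S\S3--4]{KM}. For a coherent sheaf $\cF$ on $X$, the cohomology sheaves of $Li^*i_*\cF$ are $\cF$ in degree $0$ and $\cF(-3)$ in degree $-1$. Truncation gives a triangle
\begin{equation}\label{triangle}
Li^*i_*\cF\longrightarrow\cF\xrightarrow{\ \epsilon_\cF\ }\cF(-3)[2].
\end{equation}
The \emph{linkage class} $\epsilon_\cF\in\Ext^2_X(\cF,\cF(-3))$ is natural in $\cF$. It is defined in the same way for flat families and commutes with base change. For $\eta\in\Ext^2_X(\cF,\cF)$ put
\[ \tau(\eta)=\tr(\eta\circ\epsilon_\cF)\in H^4(\cO_X(-3))\simeq\bk. \]
By Serre duality, $\tau\ne0$ if and only if $\epsilon_\cF\ne0$.

\begin{lemma}\label{duality}
For sheaves $\cG,\cG'$ in $\Ku(X)$, composition with $\epsilon_\cG$ gives isomorphisms
\[ \Ext^p_X(\cG,\cG')\simeq\Ext^{p+2}_X(\cG,\cG'(-3))\simeq\Ext_X^{2-p}(\cG',\cG)^\vee. \]
In particular, $\epsilon_\cG\neq0$ if $\cG\ne0$.
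\end{lemma}

\begin{proof}
Consider Beilinson's full exceptional collection $\cO(-3),\dots,\cO(2)$ on $\bP^5$. The sheaf $i_*\cG$ is right orthogonal to the last three terms, so it lies in the subcategory generated by the first three. The sheaf $i_*\cG'(-3)$ is right orthogonal to the first three. Hence
\[ \Ext^*_X(Li^*i_*\cG,\cG'(-3))=\Ext^*_{\bP^5}(i_*\cG,i_*\cG'(-3))=0. \]
Now use \eqref{triangle} and Serre duality.
\end{proof}

\subsection{A smoothness criterion}
We use the tangent lifting method of Ekedahl and Shepherd-Barron \cite{ESB}, which rests on an argument of Zariski, Lipman and Nagata. The related $T^1$-lifting theorem is applied to K3 categories in \cite{Per}. Here the hull has only one equation, so the argument can be given in full.

\begin{proposition}\label{smooth}
Let $\cF$ be a coherent sheaf on $X$ with $\dim\Ext^2_X(\cF,\cF)=1$ and $\epsilon_\cF\ne0$. Then the deformation space of $\cF$ is smooth.
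\end{proposition}

\begin{proof}
Let $\Lambda=\bk$ in characteristic zero. Otherwise let $\Lambda$ be the ring of Witt vectors of $\bk$, and lift the equation of $X$ to $\Lambda$. The hull of $\cF$ over $\Lambda$ is $R=S/(f)$, where $S=\Lambda[[x_1,\dots,x_e]]$ and $e=\dim\Ext^1_X(\cF,\cF)$. We must show that $f$ maps to zero in $\bk[[x_1,\dots,x_e]]$.

Let $A$ be a non-zero Artinian quotient of $R$ and $\cF_A$ the corresponding deformation. It is flat over $A$, hence perfect on $X_A$. For a finite $A$-module $M$, set $T^p(M)=\Ext^p_{X_A}(\cF_A,\cF_A\otimes_AM)$. The formula defining $\tau$ gives maps, natural in $M$,
\[ \tau_M\colon T^2(M)\longrightarrow H^4(\cO_{X_A}(-3)\otimes_AM)\simeq M. \]
By hypothesis $\tau_\bk$ is injective. As $T^2$ is half exact, every $\tau_M$ is injective, by induction on the length of $M$. So $T^2(\mathfrak m_A)\to T^2(A)$ is injective, and therefore $T^1(A)\to T^1(\bk)$ is surjective.

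Elements of $T^1(A)$ are deformations of $\cF_A$ over $A[t]/(t^2)$, so by versality they come from $\Lambda$-derivations $R\to A$. We thus obtain derivations $D_1,\dots,D_e$ such that the matrix $(D_jx_l)$ is the identity modulo $\mathfrak m_A$. The equations $0=D_jf=\sum_l(D_jx_l)\,\partial_lf$ give $\partial_lf=0$ in $A$. Since $A$ is arbitrary, the ideal $(f)$ is stable under all partial derivatives.

Suppose that the coefficient of some monomial $x^\alpha$ in $f$ is a unit. Then $R$ has no $\bZ$-torsion: if $\operatorname{char}\bk>0$, this prime number is a prime element of $S$ not dividing $f$. On the other hand $\partial^\alpha f=\alpha!\,u$ with $u$ a unit of $S$. So $\alpha!=0$ in $R$, a contradiction.
\end{proof}

Lemma \ref{duality} and Proposition \ref{smooth} give at once the following.

\begin{corollary}\label{mukai}
At a simple sheaf $\cG$ in $\Ku(X)$, the moduli space of simple sheaves is smooth of dimension $2-\chi(\cG,\cG)$.
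\end{corollary}

\section{Instantons and Ulrich bundles on cubic fourfolds}

\subsection{Ulrich bundles and Hassett divisors}\label{numerics}
As in \cite[Proposition 2.5]{KS}, it is convenient to compute with $\cU(-1)$ rather than $\cU$.

\begin{proof}[Proof of Theorem \ref{main}, \ref{one} and \ref{three}]
Let $\cU\in\fU_X(r,a)$. Put $\cG=\cU(-1)$, $b=c_2(\cG)^2$ and $n=c_4(\cG)\in\bZ$. The roots and the leading coefficient of the Hilbert polynomial give $\chi(\cG(t))=\frac r8t(t+1)(t+2)(t+3)$. Comparing coefficients with Riemann--Roch, we find in turn
\[ c_1(\cG)=0,\qquad c_2(\cG)\cdot h^2=r,\qquad \ch_3(\cG)\cdot h=0,\qquad \ch_4(\cG)=\tfrac r4. \]
Since $\ch_4(\cG)=(b-2n)/12$ and $c_2(\cU)=c_2(\cG)+\binom r2h^2$, it follows that
\begin{equation}\label{ab}
b=3r+2n,\qquad a=b+\tfrac14r^2(3r^2-2r-1).
\end{equation}
Moreover
\[ \chi(\cG,\cG)=\int_X\big(r^2-2rc_2(\cG)+c_2(\cG)^2+2r\ch_4(\cG)\big)\td(X)=b-r^2. \]
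The Ulrich condition is open and $\cG$ lies in $\Ku(X)$. By Corollary \ref{mukai}, $\fU_X(r,a)$ is smooth of dimension
\begin{equation}\label{m}
m=2+r^2-b=(r-1)(r-2)-2n.
\end{equation}
By \eqref{ab}, this is the value stated in \ref{one}.

Let now $\bk=\bC$. The symplectic form is that of \cite{KM}, namely $(v,w)\mapsto\tau(v\circ w)$ on $\Ext^1_X(\cG,\cG)$. It is non-degenerate by Lemma \ref{duality}, and alternating because the obstruction $v\circ v$ vanishes. Let us recall why it is closed. By \cite[\S3]{KM}, $\epsilon_\cG$ is, up to sign, the product of the Atiyah class of $\cG$ with the class $\nu\in\Ext^1_X(\Omega_X,\cO_X(-3))\simeq H^{3,1}(X)$ of the conormal sequence. Represent $\nu$ by a closed $(3,1)$-form, and let $\Theta$ be the curvature of a Chern connection on a local universal bundle over $X\times B$. Then $\int_X\tr(\Theta^3)\wedge\nu$ is a closed $(2,0)$-form on $B$. For reasons of type, two factors $\Theta$ contribute Kodaira--Spencer classes and the third contributes the Atiyah class. So this form is a non-zero constant multiple of $\tau(v\circ w)$, which proves \ref{one}.

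The classes $h^2,c_2(\cU)$ generate the same lattice as $h^2,c_2(\cG)$, with Gram determinant
\begin{equation}\label{delta}
\delta=3b-r^2=r(9-r)+6n=3a-\tfrac14r^2(3r-1)^2.
\end{equation}
If $3\nmid r$, then $3\nmid\delta$. If $r=3$, then $n=0$ and $\delta=18$. So under the assumptions of \ref{three} we have $\delta\ne0$. The lattice then has rank two and $X$ lies in $\cC_\delta$. Passing to the saturation shows that $\delta\ge8$.

Rank $1$ is excluded by $c_2(\cG)\cdot h^2=r$. For $r=2,3$ we have $n=0$, so $(\delta,m)$ is $(14,0)$ and $(18,2)$ respectively. For $r=4$ we get $(20+6n,6-2n)$, and for $r=5$ we get $(20+6n,12-2n)$. The inequalities $\delta\ge8$ and $m\ge0$ leave exactly the entries of Table \ref{table}.
\end{proof}

\begin{remark}\label{saturation}
Hassett labels his divisors by saturated lattices. With that labelling $X$ lies in $\cC_{\delta/j^2}$, where $j$ is the index of $\langle h^2,c_2(\cU)\rangle$ in its saturation. In Table \ref{table}, his numerical conditions force $j=1$ unless $\delta\in\{32,56\}$. In general one cannot require $j=1$. Indeed, by \cite[Theorem 1.4]{CFG}, a very general $X$ in $\cC_{20}$ has two non-isomorphic stable Ulrich bundles of rank $4$ with the same Chern character and Euler pairing $-4$. A non-split extension of one by the other is a simple Ulrich bundle with $r=8$ and $\delta=80$, while $H^{2,2}(X,\bZ)$ has rank two and discriminant $20$.
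\end{remark}

\subsection{Acyclic extensions and the Petri map}\label{petri-section}
Let $\cE$ be an instanton sheaf of charge $k$. Put $\cF=\cE(-1)$ and $V=H^1(\cF)$, and form the universal extension
\begin{equation}\label{extension}
0\longrightarrow\cF\xrightarrow{\ \zeta\ }\cG\xrightarrow{\ q\ }V\otimes\cO_X\longrightarrow0.
\end{equation}
In the terminology of \cite{CFG}, $\cG(1)$ is the acyclic extension of $\cE$. The connecting map $V\to H^1(\cF)$ is the identity. So Lemma \ref{cohomology} shows that $\cG$ lies in $\Ku(X)$ and that
\begin{equation}\label{G-3}
h^p(\cG(-3))=0\ \text{ for }p\le2,\qquad h^3(\cG(-3))=h^4(\cG(-3))=k.
\end{equation}
By Serre duality, $\Ext^2_X(\cG,\cO_X)=0$, while $\Hom_X(\cG,\cO_X)$ and $W=\Ext^1_X(\cG,\cO_X)$ have dimension $k$. As $q$ is surjective, it identifies $V^\vee$ with $\Hom_X(\cG,\cO_X)$. Hence composition with $q$ is the Petri map
\[ \mu\colon\Ext^1_X(\cG,\cG)\longrightarrow V\otimes W=\Hom\big(\Hom_X(\cG,\cO_X),W\big),\qquad \mu(\xi)(\varphi)=\varphi\circ\xi. \]

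\begin{lemma}\label{petri}
If $\cE$ is unobstructed, then $\cG$ is simple and $\mu$ is surjective.
\end{lemma}

\begin{proof}
Applying $\Hom_X(\cG,-)$ to \eqref{extension} gives the exact sequence
\begin{equation}\label{key}
\Ext^1_X(\cG,\cG)\xrightarrow{\ \mu\ }V\otimes W\longrightarrow\Ext^2_X(\cG,\cF)\xrightarrow{\ \zeta_*\ }\Ext^2_X(\cG,\cG)\longrightarrow0.
\end{equation}
Since $H^2(\cF)=H^3(\cF)=0$, the source of $\zeta_*$ is isomorphic to $\Ext^2_X(\cF,\cF)\simeq\bk$. By Lemma \ref{duality}, its target is dual to $\Hom_X(\cG,\cG)\ne0$. So $\zeta_*$ is an isomorphism, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, \ref{two}]
By Lemma \ref{petri} we can choose $\xi$ with $\mu(\xi)$ invertible. By Corollary \ref{mukai} there is a flat family $(\cG_c)$ over a smooth connected pointed curve $(C,o)$, with $\cG_o=\cG$ and Kodaira--Spencer class $\xi$ at $o$. Let $t$ be a local parameter at $o$.

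Suppose that the generic member has a non-zero map to the structure sheaf. After multiplication by a suitable power of $t$, this map extends over $X\times\Spec\cO_{C,o}$ and restricts to a non-zero map $\varphi\colon\cG\to\cO_X$. Reducing modulo $t^2$ gives a morphism from the self-extension $\xi$ of $\cG$ to the split self-extension of $\cO_X$, equal to $\varphi$ at both ends. Thus $\varphi\circ\xi=0$, which contradicts the choice of $\xi$.

By Serre duality and semicontinuity, $H^4(\cG_c(-3))=0$ for general $c$. Semicontinuity also shows that a general $\cG_c$ is simple, lies in $\Ku(X)$ and has $H^p(\cG_c(-3))=0$ for $p\le2$. Since $\chi(\cG_c(-3))=0$ by \eqref{G-3}, the group $H^3(\cG_c(-3))$ vanishes too. So $\cG_c(1)$ belongs to $\fU_X(r)$.

Scaling the class of \eqref{extension} to zero specializes $\cG(1)$ to $\cE\oplus\cO_X(1)^{\oplus k}$. In the stack of coherent sheaves, this direct sum therefore lies in the closure of the open locus of simple Ulrich bundles of rank $r$. In a smooth chart, an irreducible curve through this point that meets the open locus gives the required flat family. Its members $\cU$ satisfy $c_2(\cU(-1))^2=c_2(\cE(-1))^2$, so \eqref{m} gives the value of $m$.
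\end{proof}

\begin{remark}
The same proof works when $\cE$ is simple and $\dim\Ext^2_X(\cE,\cE)\le k$. Indeed, $\cG$ is then simple because $H^*(\cG)=0$ and $\Hom_X(\cF,\cO_X)=0$. By \eqref{key}, the image of $\mu$ has codimension less than $k$. Such a linear space of $k\times k$ matrices contains an invertible one, by a theorem of Dieudonn\'e \cite{Die}.
\end{remark}

\subsection{Smoothness at unobstructed instantons}\label{last}

\begin{proof}[Proof of Theorem \ref{smooth-instanton}]
Keep the notation of \eqref{extension}. Since $H^*(\cG)=0$, Lemma \ref{petri} gives
\[ \Hom_X(\cF,\cF)\subseteq\Hom_X(\cF,\cG)\simeq\Hom_X(\cG,\cG)=\bk, \]
so $\cF$ is simple. By \eqref{G-3} we have $H^2(\cG(-3))=0$, so the restriction map $\Ext^2_X(\cG,\cG(-3))\to\Ext^2_X(\cF,\cG(-3))$ is injective. Lemma \ref{duality} and naturality now give $\zeta\circ\epsilon_\cF=\epsilon_\cG\circ\zeta\ne0$. Hence $\epsilon_\cF\ne0$, and Proposition \ref{smooth} applies to $\cF=\cE(-1)$.
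\end{proof}

\end{document}
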